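\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Czero}{\mathcal C}
\newcommand{\Cs}{C_{\Sigma}}
\newcommand{\Csy}{C_{\mathrm{sym}}}
\newcommand{\one}{\mathbf{1}}

\title{A Coupling Converse and an Ordered Construction
for Uniquely Decodable Code Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{94A40, 94B65, 05D05}
\keywords{Binary adder channel, zero-error capacity, uniquely decodable
code pairs, couplings, entropy}

\begin{abstract}
We give a short proof that the maximum sum rate of uniquely decodable
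code pairs lies between $1.319$ and $1.48$. This implies the recent
bounds $1.318639029203$ and $1.480063425539$ of Yu. For the upper bound,
we apply the classical entropy argument to an explicit coupling that
reads the two codewords in opposite orders. For the lower bound, we give
a code of length 672 whose size has a closed form. Neither argument
needs a computer.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

In the two-user binary adder channel, each sender picks a binary word of
length $n$, and only the sum of the two words in $\mathbb Z^n$ reaches
the receiver. Both messages can always be recovered precisely when the
codebooks $A$ and $B$ satisfy $|A+B|=|A||B|$. In that case $(A,B)$ is
called a uniquely decodable code pair, or a zero-error code. The
exponential growth rate of the largest possible product $|A||B|$ is
unknown. This paper gives simpler proofs of the best known bounds on
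that rate, and improves both slightly.

\subsection{Background and related work}

Lindstr\"om~\cite{Lindstrom} showed that the optimal sum rate lies
between $\frac12\log6$ and $3/2$.\footnote{Logarithms and entropies are
binary, and $\ln$ is the natural logarithm.} Later constructions include
those of Coebergh van den Braak and van Tilborg~\cite{CT}, those of
Ahlswede and Balakirsky~\cite{AB}, and a length-six code of Mattas and
\"Osterg\aa rd~\cite{MO} with rate $\frac16\log240=1.3178\ldots$.
Balogh, Nguyen, \"Osterg\aa rd, White, and Wigal~\cite{BNOWW} glued a
power of the last code to its complement and reached $1.3184\ldots$.
Yu~\cite{Yu} introduced coordinate weights into the gluing and reached
$1.318639029203$. That value is verified by computing the coefficients
of the 112th powers of two polynomials.

On the converse side, the bounds of \cite{OS,AKKN,OPS,YAC} apply when
one user has rate close to one. The sum-rate bound $3/2$ stood until
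Zhang~\cite{Zhang} lowered it to about $1.4884$, by combining a
coordinate projection with an inequality of Ordentlich and
Shayevitz~\cite{OS}. Yu~\cite{Yu} iterated the projection, derived a
differential inequality in the limit, and evaluated a solution by
interval arithmetic to obtain $1.480063425539$.

\subsection{Main results and proof strategy}

Write $\Cs$ and $\Csy$ for the zero-error sum capacity and symmetric
capacity, defined in Section~\ref{sec:model}. Our converse is a pair of
inequalities that hold at every blocklength.

\begin{theorem}[Coupling converse]\label{thm:converse}
For every zero-error code with sum rate $R$, there is a number $t\ge0$
such that
\begin{equation}\label{eq:converse}
R\le\frac97+\frac{80}{7}\,t
\qquad\text{and}\qquad
R\le\frac32-t-\frac{80}{7}\,t^2.
\end{equation}
\end{theorem}

Eliminating $t$ gives the upper bound in the next theorem, and an
explicit code gives the lower bound.

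\begin{theorem}[Main result]\label{thm:main}
Every zero-error code, of any length, has sum rate less than $1.48$, and
an explicit zero-error code of length $672$ has sum rate greater than
$1.319$. Moreover, $\Csy=\Cs/2$. Consequently,
\[
1.318639029203<1.319<\Cs\le1.48<1.480063425539
\]
and
\[
0.6593195146015<0.6595<\Csy\le0.74<0.7400317127695.
\]
\end{theorem}

This contains the main result of Yu~\cite[Theorem 1.2]{Yu}, with a
different code of the same length. The projection inequality
\cite[Theorem 1.1]{Yu}, from which the upper bound is derived there, is
neither used nor reproved.

The converse rests on the fact that $X+Y$ and $X-Y$ each determine
$(X,Y)$ under \emph{every} distribution on $A\times B$. The entropy
bound $3/2$ improves if the inputs can be correlated at a small cost in
joint entropy. We correlate the unpredictable part of $X_i$, given the
\emph{earlier} bits of $X$, with the unpredictable part of $Y_i$, given
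the \emph{later} bits of $Y$. Because the orders are opposite, the
perturbations at different coordinates do not interact, and both the
gain and the cost can be computed exactly. The number $t$ measures the
correlation available. If it is large, the output entropy is small. If
it is small, the codebooks themselves are small.

Several ingredients come from earlier work. The entropy argument is
Lindstr\"om's, and its dependence on the disagreement probability
appears in \cite{OS}. Using $X-Y$ alongside $X+Y$ is the orientation
step of \cite{Zhang}. Correlated inputs underlie \cite{AKKN,OPS,YAC},
and Fang and Huang~\cite{FH} used a different coupling of two uniform
distributions in their entropy bound for cancellative pairs. Our density
is a Riesz product, and conditioning two sequences in opposite
directions is familiar from the Csisz\'ar sum identity~\cite{CK}. We do
not know of an earlier use of this particular coupling. The construction
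applies the ordering device of Ahlswede and Balakirsky~\cite{AB} to the
Mattas--\"Osterg\aa rd code and its complement, which were first glued
in \cite{BNOWW}. What we add is the observation that this code is nearly
closed under complementation, so that the device applies.

Sections~\ref{sec:entropy} and~\ref{sec:coupling} contain the two
estimates for the converse, which is completed in
Section~\ref{sec:converse}. The code is built in
Section~\ref{sec:achievability}.

\section{Model, notation, and elementary bounds}\label{sec:model}

Nonempty sets $A,B\subseteq\{0,1\}^n$ form a \emph{zero-error code} of
length $n$ if the integer sums $a+b$, for $(a,b)\in A\times B$, are
distinct. This is the same as
\begin{equation}\label{eq:diff}
(A-A)\cap(B-B)=\{\mathbf0\}.
\end{equation}
Put $\overline A:=\{\one-a:a\in A\}$. By \eqref{eq:diff}, the
differences $a-b$ of a zero-error code are also distinct, and
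$(\overline A,B)$ is again a zero-error code.

The rates of the code are $r_1=\frac1n\log|A|$ and $r_2=\frac1n\log|B|$,
and its sum rate is $r_1+r_2$. The capacity region $\Czero$ is the
closure of the union of the rectangles $[0,r_1]\times[0,r_2]$ over all
zero-error codes. Set
\[
\Cs:=\max_{(R_1,R_2)\in\Czero}(R_1+R_2),\qquad
\Csy:=\max\{R:(R,R)\in\Czero\}.
\]

\begin{proposition}[Basic properties]\label{prop:basic}
The capacity $\Cs$ is the supremum of the sum rates of zero-error codes,
and $\Csy=\Cs/2$.
\end{proposition}

\begin{proof}
The first assertion and the inequality $2\Csy\le\Cs$ follow from the
definitions. If $(A,B)$ is a zero-error code, then so is
$(A\times B,B\times A)$, and both of its rates equal $(r_1+r_2)/2$.
Since $\Czero$ is closed, $\Csy\ge\Cs/2$.
\end{proof}

Let $h$ be the binary entropy function. For $|x|\le1$, put
\[
\phi(x):=1-h\Bigl(\frac{1+x}{2}\Bigr)
=\frac{(1+x)\log(1+x)+(1-x)\log(1-x)}{2}
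=\frac1{\ln2}\sum_{k\ge1}\frac{x^{2k}}{2k(2k-1)}.
\]
The coefficients of this series are positive and sum to $\phi(1)=1$. The
first is $1/(2\ln2)$, which exceeds $5/7$ because $\ln2<0.7$. Hence
\begin{equation}\label{eq:phi}
\tfrac57x^2\le\phi(x)\le x^2.
\end{equation}

\subsection{Innovations of a code pair}

Until the end of Section~\ref{sec:converse}, fix a zero-error code
$(A,B)$ of length $n$ and sum rate $R$. Under $\Prob$, with expectation
$\E$, let $X$ and $Y$ be independent and uniform on $A$ and $B$. Define
the forward innovations of $X$ and the backward innovations of $Y$ by
\[
\xi_i:=X_i-\E[X_i\mid X_{<i}],\qquad
\eta_i:=Y_i-\E[Y_i\mid Y_{>i}].
\]
The value taken by a bit has positive conditional probability, so
$|\xi_i|,|\eta_i|<1$ everywhere on $A\times B$. Set
\begin{equation}\label{eq:t}
\sigma_i:=\E\xi_i^2=\E[X_i\xi_i],\qquad
\tau_i:=\E\eta_i^2=\E[Y_i\eta_i],\qquad
t:=\frac1n\sum_{i=1}^n\sigma_i\tau_i.
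\end{equation}
Being averages of variances of bits, $\sigma_i$ and $\tau_i$ lie in
$[0,1/4]$.

\section{A conditional entropy estimate}\label{sec:entropy}

We first show that a code with small $t$ has small rate.

\begin{lemma}[Entropy of the inputs]\label{lem:input}
We have $R\le\frac97+\frac{80}{7}t$.
\end{lemma}

\begin{proof}
Let $p_i=\E[X_i\mid X_{<i}]$, so that $\sigma_i=\E[p_i(1-p_i)]$. By
\eqref{eq:phi},
\[
H(X_i\mid X_{<i})=1-\E\phi(2p_i-1)
\le1-\tfrac57\E(2p_i-1)^2=1-\tfrac57(1-4\sigma_i).
\]
In the same way, $H(Y_i\mid Y_{>i})\le1-\frac57(1-4\tau_i)$. Since
$(1-4\sigma_i)(1-4\tau_i)\ge0$, we have
$4\sigma_i+4\tau_i\le1+16\sigma_i\tau_i$. The chain rule, applied
forward to $X$ and backward to $Y$, now gives
\[
nR=\sum_{i=1}^n\bigl(H(X_i\mid X_{<i})+H(Y_i\mid Y_{>i})\bigr)
\le\sum_{i=1}^n\Bigl(2-\tfrac57(1-16\sigma_i\tau_i)\Bigr)
=n\Bigl(\frac97+\frac{80}{7}t\Bigr).\qedhere
\]
\end{proof}

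\section{Coupling the inputs in opposite orders}\label{sec:coupling}

Define two positive functions on $A\times B$ by
\[
f_\pm:=\prod_{j=1}^n(1\pm\xi_j\eta_j).
\]

\begin{lemma}[Only one factor matters]\label{lem:local}
If $1\le i\le n$ and $g$ is a function of $(X_{\le i},Y_{\ge i})$, then
\begin{equation}\label{eq:local}
\E[gf_\pm]=\E[g\,(1\pm\xi_i\eta_i)].
\end{equation}
\end{lemma}

\begin{proof}
Expand $gf_\pm$ as a signed sum of the terms
$g\prod_{j\in K}\xi_j\eta_j$, over $K\subseteq\{1,\ldots,n\}$, and
consider a nonempty $K$. If $k=\max K>i$, then every factor other than
$\xi_k$ is a function of $(X_{<k},Y)$. Since
$\E[\xi_k\mid X_{<k},Y]=0$, the term has mean zero. If $k=\min K<i$,
then every factor other than $\eta_k$ is a function of $(X,Y_{>k})$, and
the term has mean zero because $\E[\eta_k\mid X,Y_{>k}]=0$. Only
$K=\varnothing$ and $K=\{i\}$ remain.
\end{proof}

Taking $g=1$ gives $\E f_\pm=1$. Thus
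$\Prob_\pm(a,b):=f_\pm(a,b)/(|A||B|)$ defines two probability
distributions on $A\times B$. Write $H_\pm$ for entropy under
$\Prob_\pm$.

\begin{lemma}[Gain and cost of the coupling]\label{lem:coupling}
With $q_i:=\Prob(X_i\ne Y_i)$, we have
\begin{gather}
\Prob_\pm(X_i\ne Y_i)=q_i\mp2\sigma_i\tau_i,\label{eq:gain}\\
\tfrac12\bigl(H_+(X,Y)+H_-(X,Y)\bigr)\ge n(R-t).\label{eq:cost}
\end{gather}
\end{lemma}

\begin{proof}
Apply \eqref{eq:local} to $g=X_i+Y_i-2X_iY_i$, the indicator of
$X_i\ne Y_i$. Independence, $\E\xi_i=\E\eta_i=0$, and \eqref{eq:t} give
$\E[g\xi_i\eta_i]=-2\sigma_i\tau_i$, which proves \eqref{eq:gain}.

Next apply \eqref{eq:local} to $g=\log(1\pm\xi_i\eta_i)$ for each $i$:
\[
H_\pm(X,Y)=nR-\E[f_\pm\log f_\pm]
=nR-\sum_{i=1}^n\E\bigl[(1\pm\xi_i\eta_i)\log(1\pm\xi_i\eta_i)\bigr].
\]
The average over the two signs is $nR-\sum_i\E\phi(\xi_i\eta_i)$. By
\eqref{eq:phi} and independence,
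$\E\phi(\xi_i\eta_i)\le\E[\xi_i^2\eta_i^2]=\sigma_i\tau_i$, and
\eqref{eq:cost} follows.
\end{proof}

\section{The coupling converse and the upper bound}\label{sec:converse}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Take $t$ as in \eqref{eq:t}. The first inequality is
Lemma~\ref{lem:input}. For the second, consider the concave function
$L(q):=h(q)+1-q$. Any two bits $V,W$, independent or not, satisfy
\[
H(V+W)\le L\bigl(\Prob(V\ne W)\bigr),\qquad
H(V-W)\le L\bigl(\Prob(V=W)\bigr).
\]
Indeed, once we know whether $V=W$, each of $V+W$ and $V-W$ is constant
in one case and takes at most two values in the other.

Both $X+Y$ and $X-Y$ determine $(X,Y)$. Subadditivity and
\eqref{eq:gain} therefore give
\begin{align*}
H_-(X,Y)=H_-(X+Y)&\le\sum_{i=1}^nL(q_i+2\sigma_i\tau_i),\\
H_+(X,Y)=H_+(X-Y)&\le\sum_{i=1}^nL(1-q_i+2\sigma_i\tau_i).
\end{align*}
The $2n$ arguments of $L$ have mean $\frac12+2t$. By \eqref{eq:cost},
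concavity, and \eqref{eq:phi},
\[
R-t\le L\bigl(\tfrac12+2t\bigr)=\frac32-2t-\phi(4t)
\le\frac32-2t-\frac{80}{7}t^2.\qedhere
\]
\end{proof}

\begin{proposition}[Explicit upper bound]\label{prop:upper}
Every zero-error code has sum rate $R<1.48$.
\end{proposition}

\begin{proof}
If $t<0.017$, the first inequality in \eqref{eq:converse} gives
$R<(9+1.36)/7=1.48$. If $t\ge0.017$, the second gives
$R\le1.483-0.02312/7<1.48$.
\end{proof}

\section{Achievability by ordered gluing}\label{sec:achievability}

We start from a short code whose first codebook differs from its
complement in only a few words. In a long codeword, we allow each block
to come from either codebook, provided that the exceptional blocks occur
in a fixed order. When $B_0=\{\mathbf0,\one\}$, $T=\{\mathbf0\}$, and
$S$ is the set of nonconstant words, the lemma below is essentially the
construction of Ahlswede and Balakirsky~\cite{AB}.

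\subsection{An ordered gluing lemma}

\begin{lemma}[Ordered gluing]\label{lem:gluing}
Let $(A_0,B_0)$ be a zero-error code of length $d$, where $A_0$ is the
disjoint union of $S$ and $T$. Suppose that $\overline S=S$, that
$\overline{B_0}=B_0$, and that every word of $T$ is zero in coordinate
$c$. For even $m\ge2$ and a word $x$ made of $m$ blocks of length $d$,
let $w(x)$ be the sum of the $c$th coordinates of its blocks. Put
\begin{align*}
A&:=\{a\in(S\cup T\cup\overline T)^m:
\text{no block in $\overline T$ precedes a block in $T$}\},\\
B&:=\{b\in B_0^m:w(b)=m/2\}.
\end{align*}
Then $(A,B)$ is a zero-error code of length $dm$, and
\begin{equation}\label{eq:count}
|A||B|=(|A_0||B_0|)^m\Bigl(1+\frac{m|T|}{|A_0|}\Bigr)
2^{-m}\binom m{m/2}.
\end{equation}
\end{lemma}

\begin{proof}
The sets $S,T,\overline T$ are pairwise disjoint, and
$\overline{A_0}=S\cup\overline T$. Suppose that $a+b=a'+b'$, where
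$a,a'\in A$, $b,b'\in B$, and $a\ne a'$. Both $(A_0,B_0)$ and
$(\overline{A_0},B_0)$ are zero-error codes. Hence, wherever the blocks
of $a$ and $a'$ differ, one lies in $T$ and the other in $\overline T$.
By the ordering rule, the block in $\overline T$ belongs to the same
word at all these positions, say to $a'$. Words of $T$ are zero in
coordinate $c$ and words of $\overline T$ are one there, so
$w(a')>w(a)$. Since $w(b')=w(b)$ and $w$ is additive, this contradicts
$a+b=a'+b'$.

If $k$ given blocks lie outside $S$, there are $k+1$ ways to assign them
to $T$ and $\overline T$ in the required order. Thus
\[
|A|=\sum_{k=0}^m\binom mk(k+1)|T|^k|S|^{m-k}
=|A_0|^m+m|T||A_0|^{m-1}.
\]
Exactly half of the words of $B_0$ are one in coordinate $c$, so
$|B|=(|B_0|/2)^m\binom m{m/2}$.
\end{proof}

\subsection{An explicit length-672 construction}

Let
\begin{align*}
S'&=\{000011,\ 000100,\ 000111,\ 001110,\ 010101,\ 011011\},\\
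T&=\{001010,\ 010001,\ 100000\},\\
B'&=\{001000,\ 001001,\ 010000,\ 010010,\ 011000,\ 100000,\ 100001,\ 100010\},
\end{align*}
and put $S=S'\cup\overline{S'}$, $A_0=S\cup T$, and
$B_0=B'\cup\overline{B'}$. Then $|A_0|=15$ and $|B_0|=16$, and every
word of $T$ has fourth coordinate zero. The pair $(A_0,B_0)$ is the
zero-error code of Mattas and \"Osterg\aa rd~\cite{MO}, as listed in
\cite{BNOWW}.

For completeness, we check \eqref{eq:diff}. Read the two halves of a
word as base-three integers $u$ and $v$. This encoding is linear, and it
is injective on binary words. The values of $v$ that occur with each $u$
are as follows.
\[
\begin{array}{c|c|c|c|c|c|c|c|c}
u&0&1&3&4&9&10&12&13\\ \hline
A_0&4,9,13&3,12&1,10&4&0,9&3&1&0,4,9\\
B_0&&0,1&0,3&0,10,12,13&0,1,3,13&10,13&12,13&
\end{array}
\]
Up to sign, a nonzero difference $(\Delta u,\Delta v)$ has $\Delta u>0$,
or has $\Delta u=0$ and $\Delta v>0$. The next table lists these
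differences for every $\Delta u$ that occurs in $B_0-B_0$.
\[
\begin{array}{cll}
\toprule
\Delta u&\Delta v\text{ in }A_0-A_0&\Delta v\text{ in }B_0-B_0\\
\midrule
0&4,5,9&1,2,3,10,12,13\\
1&-10,-6,-1,3,8&-3,0,7,9,10,12,13\\
2&-11,-2,7&-1,0,2,3\\
3&-12,-8,-3,1,6&-1,0,9,10,11,12,13\\
5&-4,5&-13,-12,-11,-10,-9,-7,0,1,3,13\\
6&-10,-1,8&-3,-2,0,1,3,10,13\\
7&-7,2&7,10,13\\
8&-12,-3,6&-1,0,1,2,3,12,13\\
9&-13,-9,-4,0,5&9,10,12,13\\
11&-11,-2&11,12,13\\
\bottomrule
\end{array}
\]
In each row the two lists are disjoint, so \eqref{eq:diff} holds.

\begin{theorem}[Achievable rate]\label{thm:achievable}
With this seed, $c=4$, and $m=112$, Lemma~\ref{lem:gluing} gives a
zero-error code of length $672$ with $|A||B|>\frac74\cdot240^{112}$. Its
sum rate is greater than $1.319$.
\end{theorem}

\begin{proof}
The partial products of Wallis's formula increase to $\pi/2$, so
\[
\frac{16^k}{(2k+1)\binom{2k}{k}^2}
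=\prod_{j=1}^k\frac{4j^2}{4j^2-1}<\frac\pi2.
\]
For $k=56$ we have $113\pi/2<178$, and hence
$2^{-112}\binom{112}{56}>1/\sqrt{178}$. By \eqref{eq:count},
\[
\frac{|A||B|}{240^{112}}=\frac{117}{5}\cdot2^{-112}\binom{112}{56}
>\frac{117}{5\sqrt{178}}>\frac74.
\]
Since $\log240>7.9068$ and $\log(7/4)>0.8064$, the sum rate exceeds
\[
\frac{7.9068}{6}+\frac{0.8064}{672}=1.3178+0.0012=1.319.\qedhere
\]
\end{proof}

Propositions~\ref{prop:basic} and~\ref{prop:upper} and
Theorem~\ref{thm:achievable} together prove Theorem~\ref{thm:main}.

\subsection{Comparison with weighted gluing}

The codes of \cite{BNOWW,Yu} keep parts of $A_0^m$ and
$\overline{A_0}^{\,m}$ and separate them by a threshold on a score.
Their sizes are sums of coefficients of high powers of polynomials. At
length $672$, the code of \cite{Yu} exceeds the plain power of the seed
by a factor of about $1.47$. The ordering rule replaces the weights and
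thresholds by one binomial coefficient, and it raises this factor above
$1.75$. We have not optimized the block count $m$ or the constants in
the converse.

\end{document}
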